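\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\X{\mathcal X}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\SS{\mathbb S}
\def\A{\mathcal A}
\def\Q{\mathcal Q}
\def\W{\mathcal W}
\def\V{\mathcal V}
\def\Op{\mathfrak{Op}}
\def\bl{\mathsf b}
\def\de{\mathrm d}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\ess{\sigma_{\rm ess}}
\def\supp{\operatorname{supp}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The essential spectrum of magnetic pseudodifferential operators with unbounded fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
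\maketitle

\begin{abstract}
For magnetic fields that are bounded together with all their derivatives, Lein, M\u antoiu and Richard described the essential spectrum of an elliptic magnetic pseudodifferential operator by means of operators at infinity. We extend this description to unbounded fields. For fields and potentials that are regular at the scale of their own magnetic length, polynomials for instance, a Rockland condition is equivalent to the maximal estimate and implies the formula, without closure and without self-adjointness. For a class of symbols of any positive order, containing the Riemannian ones, a version of the formula holds for every magnetic field. Examples show that the unrestricted statement is false.
\end{abstract}

\section{Introduction}

The magnetic Weyl calculus \cite{MP,IMP} assigns to a symbol $f$ and a vector potential $A$ an operator $\Op^A(f)$ which, up to unitary equivalence, depends only on $f$ and on the field $B=dA$. Lein, M\u antoiu and Richard \cite[Thm.~4.2]{LMR} computed its essential spectrum when $f\in S^m_{\rho,0}$ is real and elliptic, $m>0$, and $B$ and $f$ have coefficients in the smooth part of a $C^*$-algebra of bounded uniformly continuous functions. The answer is the closure of the union of the spectra of the operators obtained by translating $(B,f)$ to infinity.

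It has since been understood that the closure is superfluous in formulae of this kind. This is due to Lindner and Seidel \cite{LS} for band-dominated operators, to Georgescu \cite{Ge} for elliptic operators on $\R^n$, and to M\u antoiu and Nistor \cite{MN} for twisted groupoid algebras, which cover magnetic operators with bounded fields; see also \cite{LaS}. The boundedness of $B$ and of its derivatives has remained the standing assumption for estimates in the magnetic calculus, from \cite{IMP} to the recent \cite{NPT}. It excludes even linear fields. For unbounded fields, the results known to us concern differential operators. Helffer and Mohamed \cite{HM} described the essential spectrum of Schr\"odinger operators with fields of polynomial behavior, as the closure of a union of spectra, and maximal estimates for such operators are proved in \cite{Sh,HN2}.

One would like the formula of \cite{LMR} to hold for every smooth field and every elliptic symbol. This fails for two independent reasons. In a strong field, the quantization of a positive elliptic symbol may have zero modes. In a rapidly oscillating field, the operator at infinity is not the quantization of the limit symbol. We prove two theorems, one for each of these obstacles.

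The first one concerns $H=\Op^A(f)+V$ when $(B,V)$ is \emph{tempered}, which means that it stays bounded in $C^\infty$ when viewed at the scale of its local magnetic length. This includes the fields of \cite{LMR}, all polynomials, and some fields of superexponential growth. The symbol is a complex elliptic element of $S^m_{\rho,\delta}$, with $m>0$ and $\delta<\rho$, and with $\rho=1$ if $(B,V)$ is unbounded. Section \ref{sec2} contains the basic estimates. In Section \ref{sec3} we attach model operators to the regions where $(B,V)$ is large. We show that $H$ has the expected Sobolev domain if and only if each model is bounded below (Theorem \ref{rock}). When this Rockland condition holds for $H$ and its formal adjoint, the essential spectrum is exactly the union of the spectra of the operators at infinity (Theorem \ref{main1}). The condition is void for bounded $(B,V)$, so the theorem of \cite{LMR} is recovered for all $\rho>0$. For $\rho=0$, a value allowed in \cite{LMR}, that theorem is false (Example \ref{ex0}).

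The second theorem makes \emph{no assumption on the field}. It applies to symbols that are superpositions of elliptic plane waves, such as $\<\xi\>^m$ and its Riemannian versions, with any real lower order terms. We show that the translates of the resolvent are precompact modulo gauge transformations, and that the essential spectrum is the union of the spectra of the resulting limits (Theorem \ref{main2}). For these symbols, and tempered $(B,V)$ with $V\ge0$, the Rockland condition holds automatically. This rests on an uncertainty inequality proved in the Appendix.

Several ideas are borrowed. The magnetic length is a variant of the scale functions used in \cite{Sh,HN2}. The equivalence of a maximal estimate with a condition on rescaled models is the principle of Rockland and Helffer--Nourrigat \cite{HN1}. The nested localization of Lemma \ref{nest} is that of \cite{LS}, adapted to a variable scale. Local norm convergence and limit operators acting in a subspace appear in \cite{Ge}. Plane waves are used as in the method of rotations of Calder\'on and Zygmund.

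We do not treat $\rho<1$ for unbounded fields, and we give no formula when the Rockland condition fails. For non-tempered fields, the operators at infinity are defined as limits and are not computed.

\section{Pseudodifferential theory}\label{sec2}

\subsection{Operators and rescalings}

Let $\X=\R^n$. We write $\|\cdot\|$ for the $L^2$-norm, $\|\cdot\|_{(m)}$ for the norm of the usual Sobolev space $W^m$, and $\bl(z,r)$ for closed balls. We fix $\theta\in C_c^\infty(\X;[0,1])$, equal to $1$ on $\bl(0,1)$ and supported in $\{|x|<2\}$, and set $\theta_R=\theta(\cdot/R)$.

Let $m>0$ and $0\le\delta<\rho\le1$. Unless stated otherwise, $f$ is an elliptic element of $S^m_{\rho,\delta}$:
\[
|\partial_x^a\partial_\xi^\alpha f(x,\xi)|\le C_{a\alpha}\<\xi\>^{m-\rho|\alpha|+\delta|a|},\qquad |f(x,\xi)|\ge c\<\xi\>^m\ \text{ for }|\xi|\ge C.
\]
Let $A$ be a smooth real $1$-form, $B=dA$, and $V\in C^\infty(\X;\C)$. With $\Gamma^A([x,y])=\int_{[x,y]}A$, we define for $u\in C_c^\infty$ the iterated integral
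\begin{equation}\label{op}
[\Op^A(f)u](x)=(2\pi)^{-n}\int\de\eta\int\de y\;e^{i(x-y)\cdot\eta}\,e^{-i\Gamma^A([x,y])}f\big(\tfrac{x+y}2,\eta\big)u(y).
\end{equation}
The kernel of $\Op^A(f)$ is $e^{-i\Gamma^A([x,y])}K_f(x,y)$, where $K_f$ is the Weyl kernel. The standard bound \cite[Ch.~VI, VII]{St}
\begin{equation}\label{ker}
|K_f(x,y)|\le C|x-y|^{-n-m}
\end{equation}
holds for all $x\ne y$ if $\rho=1$, and for $|x-y|\ge c>0$ in general. Hence
\[
H:=\Op^A(f)+V,\qquad H^\dagger:=\Op^A(\bar f)+\bar V
\]
map $C_c^\infty$ into $L^2$ and are formally adjoint. We denote by $\overline H$ the closure of $H$. For $u\in L^2$, the distribution $Hu$ is defined by duality, and $H_{\max}:=(H^\dagger)^*$. If $a\in C^\infty(\X\times\X)$, then $H^a$ is the operator whose kernel is $a$ times the kernel of $H$.

For $z\in\X$ and $t>0$ consider the unitary operator
\[
(U_{z,t}u)(y)=t^{n/2}e^{-i\Gamma^A([z,z+ty])}u(z+ty).
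\]
By gauge covariance, $H_{z,t}:=t^mU_{z,t}HU_{z,t}^{-1}$ is the operator with data
\[
B_{z,t}=t^2B(z+t\,\cdot),\qquad V_{z,t}=t^mV(z+t\,\cdot),\qquad f_{z,t}(y,\eta)=t^mf(z+ty,\eta/t),
\]
in the transversal gauge. In this gauge, which we use whenever only the field is specified, the phase in \eqref{op} is the flux through the triangle $\<0,x,y\>$.

\subsection{The magnetic length}

The \emph{magnetic length} of $(B,V)$ is
\[
\ell(z):=\max\big\{t\in(0,1]\ \big|\ t^2|B|\le1\text{ and }t^m|V|\le1\text{ on }\bl(z,t)\big\}.
\]
It is bounded away from $0$ exactly when $B$ and $V$ are bounded. When $t=\ell(z)$ we write simply $U_z,H_z,B_z,V_z,f_z$.

\begin{definition}
The pair $(B,V)$ is \emph{tempered} if every derivative of $B_z$ and $V_z$ is bounded on every compact set, uniformly in $z\in\X$.
\end{definition}

\begin{example}\label{HMclass}
Suppose that for some $r$ one has the condition of Helffer--Mohamed type
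\[
|\partial^\alpha B|+|\partial^\alpha V|\le C_\alpha M\quad\forall\alpha,\qquad M:=1+\textstyle\sum_{|\beta|\le r}\big(|\partial^\beta B|+|\partial^\beta V|\big).
\]
This covers $BC^\infty$ and all polynomials. Then $(B,V)$ is tempered. Indeed, $M(x)\le e^{C|x-z|}M(z)$. Fix an integer $r'>r+|m-2|$, and let $N$ be the sum of the moduli of the derivatives of order $<r'$ of $B_z,V_z$ at $0$. Since $M(z)\le1+N\ell(z)^{-r-\max(2,m)}$, each derivative of order $\ge r'$ is $O(1+N)$ on compact sets. Taylor's formula on $\bl(0,s)$, $s\le1$, gives $s^{r'-1}N\le C+Cs^{r'}(1+N)$, and a small $s$ bounds $N$. Faster growth is allowed too: $B=e^{|x|^2}dx_1\wedge dx_2$ on $\R^2$, with $V=0$, is tempered.
\end{example}

For $0<\eps\le1$, a real function $\chi$ is called \emph{$\eps$-slow} if $|\partial^\alpha\chi|\le c_\alpha(\eps/\ell)^{|\alpha|}$ for all $\alpha$. The $c_\alpha$ are fixed, sufficiently large constants depending only on $n$ and $\theta$. In particular, $\theta_{1/\eps}$ is $\eps$-slow.

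\begin{lemma}\label{geo}
Let $(B,V)$ be tempered.
\begin{enumerate}[(a)]
\item $\ell$ is $1$-Lipschitz, and $|x-z|\le R\ell(z)$ implies $C_R^{-1}\le\ell(x)/\ell(z)\le C_R$.
\item There are smooth functions $L_\eps$ with $\ell/\eps\le L_\eps\le C_\eps\ell$ and $|\partial^\alpha L_\eps|\le c_\alpha L_\eps^{1-|\alpha|}$.
\item For each $\eps$ there is a locally finite family $\chi_i\in C_c^\infty$ with $\sum\chi_i^2=1$, such that all finite sums $\sum\pm\chi_i$ are $\eps$-slow and $\supp\chi_i\subset\bl(x,C_\eps\ell(x))$ for every $x\in\supp\chi_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The inclusion $\bl(x,\ell(z)-|x-z|)\subset\bl(z,\ell(z))$ gives the Lipschitz bound, hence the upper bound. The lower bound holds because $\ell(z)^2B$ and $\ell(z)^mV$ are bounded on $\bl(z,(R+1)\ell(z))$, uniformly in $z$.

(b), (c) Put $R=C_{1/\eps}/\eps$ and $r(x)=\inf_y(R\ell(y)+|x-y|)$. This function is $1$-Lipschitz, and $\ell/\eps\le r\le R\ell$ by (a). Take a maximal disjoint family of balls $\bl(x_i,r(x_i)/10)$. The balls $\bl(x_i,r(x_i)/4)$ cover $\X$, and the balls $\bl(x_i,r(x_i)/2)$ have overlap bounded in terms of $n$. The usual construction gives $\chi_i$ supported in the latter, with $\sum\chi_i^2=1$ and $|\partial^\alpha\chi_i|\le c'_\alpha r^{-|\alpha|}$. Set $L_\eps=2\sum r(x_i)\chi_i^2$.
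\end{proof}

\subsection{Sobolev estimates}

In this subsection and in Section \ref{sec3} we assume:
\begin{equation}\tag{T}\label{T}
\text{$(B,V)$ is tempered, and $\rho=1$ if $B$ or $V$ is unbounded.}
\end{equation}
If $\inf\ell>0$, the $f_z$ are bounded in $S^m_{\rho,\delta}$. If $\rho=1$, then
\begin{equation}\label{fz}
|\partial_y^a\partial_\eta^\alpha f_z(y,\eta)|\le C_{a\alpha}\,\ell(z)^{(1-\delta)|a|}\,(\ell(z)+|\eta|)^{m-|\alpha|+\delta|a|}.
\end{equation}
In both cases $K_{f_z}$ satisfies \eqref{ker} for $|x-y|\ge1$, uniformly in $z$. Moreover, $\theta(\eta)f_z$ has a kernel bounded in $C^\infty$, while $(1-\theta(\eta))f_z$ is bounded in $S^m_{\rho,\delta}$ and uniformly elliptic. The phases and the $V_z$ are bounded in $C^\infty$. So, on compact sets, the $H_z$ form a bounded and uniformly elliptic family of ordinary pseudodifferential operators. Sobolev continuity and the parametrix construction give, uniformly in $z$,
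\begin{align}
\|H_z^av\|&\le C_R\|a\|_{C^N}\|v\|_{(m)}&&\text{if }\supp a\subset\bl(0,R)^2,\label{loc1}\\
\|\theta_1v\|_{(m)}&\le C\big(\|\theta_2H_z\theta_8v\|+\|\theta_8v\|\big)&&\text{if }v\in L^2_{\rm loc},\label{loc2}
\end{align}
for some fixed $N$.

Choose a maximal disjoint family $\bl(z_j,\ell_j/10)$, where $\ell_j=\ell(z_j)$. The balls $\bl_j:=\bl(z_j,\ell_j/4)$ cover $\X$. By Lemma \ref{geo}(a), the balls $\bl(z_j,R\ell_j)$ have bounded overlap for each $R$. The \emph{magnetic Sobolev space} $\W$ is defined by the norm
\[
\|u\|_\W^2:=\sum_j\ell_j^{-2m}\|\theta_1U_{z_j}u\|_{(m)}^2 .
\]
For $|z-z'|\le R\ell(z)$, the map $U_zU_{z'}^{-1}$ consists of an affine change of variables, bounded together with its inverse, and of a phase that is bounded in $C^\infty$. Therefore replacing $\theta_1$ by $\theta_R$, $R\ge1$, gives an equivalent norm, and
\begin{equation}\label{Wloc}
\|\ell^{-m}u\|\le C\|u\|_\W,\qquad \|U_zu\|_{(m)}\le C_R\,\ell(z)^m\|u\|_\W\ \text{ if }\supp u\subset\bl(z,R\ell(z)).
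\end{equation}
Functions $g$ with $|\partial^\alpha g|\le C_\alpha\ell^{-|\alpha|}$ act boundedly on $\W$. By truncation and mollification, $C_c^\infty$ is dense in $\W$.

The tails of the kernels are handled by one observation. For $s>0$ and any measurable $r>0$, the operator with kernel
\begin{equation}\label{max}
r(x)^s\,|x-y|^{-n-s}\,1_{\{|x-y|\ge r(x)\}}
\end{equation}
is dominated by a multiple of the Hardy--Littlewood maximal operator. Thus it and its transpose have $L^2$-norm at most $C(n,s)$.

\begin{proposition}\label{ell}
For $0\le s\le m$ and $u\in L^2$ with $Hu\in L^2_{\rm loc}$,
\[
\|L_1^su\|_\W\le C\big(\|\ell^sHu\|+\|\ell^{s-m}u\|\big).
\]
\end{proposition}

\begin{proof}
Apply \eqref{loc2} to $v=U_{z_j}u$, writing $\theta_2H_{z_j}\theta_8v=\ell_j^m\theta_2U_{z_j}Hu-\theta_2H_{z_j}(1-\theta_8)v$. The last term is bounded pointwise by $C\ell_j^m|\theta_2U_{z_j}F|$, where
\[
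F(x)=\int_{3|x-y|\ge\max(\ell(x),\ell(y))}|x-y|^{-n-m}|u(y)|\,\de y.
\]
Multiply by $\ell_j^{s-m}$, square and sum. This gives the claim with an extra term $\|\ell^sF\|$. Since $\ell(x)^s\ell(y)^{m-s}\le\ell(x)^m+\ell(y)^m$, this term is at most $C\|\ell^{s-m}u\|$ by \eqref{max}.
\end{proof}

Set $w=L_1^{m/2}$ and $H_w=wHw^{-1}$. Proposition \ref{ell} with $s=0$ and $s=m/2$ gives
\begin{equation}\label{ell2}
\|u\|_\W\le C\big(\|Hu\|+\|\ell^{-m}u\|\big),\qquad \|u\|_\W\le C\big(\|H_wu\|+\|\ell^{-m}u\|\big),\qquad u\in C_c^\infty.
\end{equation}

\begin{proposition}\label{com}
The operator $H$ is bounded from $\W$ to $L^2$. Moreover, there is a function $\nu(\eps)$, tending to $0$ with $\eps$, that bounds the norms from $\W$ to $L^2$ of
\begin{enumerate}[(a)]
\item $[H,\chi]$ and $[H_w,\chi]$, for all $\eps$-slow $\chi$;
\item $gHg^{-1}-H$, for $g=L_\eps^{m/2}$ and for $g=L_\eps^m(L_\eps+\tau)^{-m}$, $\tau>0$;
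\item $gH_wg^{-1}-H_w$, for $g=L_\eps^{-m/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each listed operator, and also $\eps H$, has the form $H^a$, where $a$ has two properties. First, $a(z+\ell(z)\,\cdot,z+\ell(z)\,\cdot)\to0$ in $C^\infty$ as $\eps\to0$, uniformly in $z,\chi,\tau$. This follows from Lemma \ref{geo}, since $\chi$ and $\log g$ have derivatives $O((\eps/\ell)^{|\alpha|})$ for $\alpha\neq0$. Second, with $L=L_\eps$ and $C$ independent of $\eps,\chi,\tau$,
\begin{equation}\label{abound}
|a(x,y)|\le C\Big(1+\frac{|x-y|}{\ell(y)}\Big)^{m/2}+C\Big(\frac{L(x)}{L(y)}\Big)^m .
\end{equation}
This is immediate for (a) and (b). For (c), use in addition
\[
\frac{\ell(x)L(y)}{\ell(y)L(x)}\le\frac{\ell(x)}{\ell(y)}\Big(1+C\frac{|x-y|}{L(x)}\Big)\le\frac{\ell(x)+C|x-y|}{\ell(y)}.
\]

Fix $S\ge1$. By Lemma \ref{geo}(a) there is $R$ such that $x\in\bl_j$ and $|y-z_j|\ge R\ell_j$ imply $|x-y|\ge S\ell(y)$. To estimate $H^au$ on $\bl_j$, split $u$ by means of $\theta_R((\cdot-z_j)/\ell_j)$. By \eqref{loc1}, the near parts contribute $o(1)\|u\|_\W$ in total, as $\eps\to0$.

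The second term of \eqref{abound} is bounded unless $|x-y|\ge cL(x)$, because $L$ is Lipschitz. So the far parts are at most a constant times
\[
\int_{|x-y|\ge S\ell(y)}\frac{\ell(y)^{m/2}}{|x-y|^{n+m/2}}\,\frac{|u(y)|}{\ell(y)^m}\,\de y+\int_{|x-y|\ge cL(x)}\frac{L(x)^m}{|x-y|^{n+m}}\,\frac{|u(y)|}{L(y)^m}\,\de y.
\]
By \eqref{max}, this has norm at most $C(S^{-m/2}+\eps^m)\|\ell^{-m}u\|$. Let $\eps\to0$, then $S\to\infty$.
\end{proof}

\subsection{Plane waves}

In this subsection the field is arbitrary. Let $\SS$ be the unit sphere of $\R^n$.

\begin{definition}
A symbol $f\in S^m_{1,0}$ is \emph{plane-wave elliptic} if
\begin{equation}\label{pw}
f(x,\xi)=\int_\SS g_\omega(x,\omega\cdot\xi)\,\de\omega
\end{equation}
for a bounded measurable family of real symbols $g_\omega\in S^m_{1,0}(\X\times\R)$ with $g_\omega(x,\tau)\ge c\<\tau\>^m-C$.
\end{definition}

\begin{proposition}\label{riem}
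Let $Q(x)$ be a uniformly positive real symmetric matrix with entries in $BC^\infty$. Then $(1+Q(x)\xi\cdot\xi)^{m/2}$ is plane-wave elliptic. Plane-wave ellipticity is preserved by adding a real symbol $f_1\in S^\mu_{1,0}$ with $\mu<m$.
\end{proposition}

\begin{proof}
The function $\varphi(\sigma)=\int|s+\sigma|^me^{-s^2}\de s$ is a symbol of order $m$, comparable to $\<\sigma\>^m$. By the $m$-th moment of a Gaussian variable,
\[
(1+Q\xi\cdot\xi)^{m/2}=c\,(\det Q)^{-1/2}\int_{\R^n}\varphi(z\cdot\xi)\,e^{-Q^{-1}z\cdot z}\,\de z.
\]
Polar coordinates give \eqref{pw}. The symbol estimates follow from $t\<\tau\>\le\<t\>\<t\tau\>$.

For the second claim we may assume that $\mu$ is positive and not an integer. It suffices to write $f_1$ as in \eqref{pw} with $g_\omega$ bounded in $S^\mu_{1,0}$, and to take real parts. Let $f_1=\sum_{j\ge0}f^j$ be a dyadic decomposition in $\xi$, and write $f^j(x,\xi)=\int e^{-iz\cdot\xi}k_j(x,z)\,\de z$. The functions $2^{-j(\mu+n)}k_j(x,2^{-j}\cdot)$, and each of their $x$-derivatives, are bounded in the Schwartz space. Hence $f^j$ has the form \eqref{pw} with
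\[
g^j_\omega(x,\tau)=\int_0^\infty e^{-it\tau}k_j(x,t\omega)\,t^{n-1}\de t=2^{j\mu}\gamma^j_\omega(x,2^{-j}\tau),
\]
where the $\gamma^j_\omega$ are bounded in $S^0_{1,0}$.

For $j\ge1$, subtract from $g_\omega^j$ its Taylor polynomial of degree $M=\lfloor\mu\rfloor$ at $\tau=0$. This does not change the integral \eqref{pw}, since $f^j$ vanishes near $\xi=0$. With $\sigma=2^{-j}|\tau|$, the new functions satisfy
\[
|\partial_x^a\partial_\tau^kg^j_\omega|\le C2^{j(\mu-k)}\cdot\begin{cases}\min(\sigma^{M+1-k},\sigma^{M-k}),&k\le M,\\ \<\sigma\>^{-k},&k>M.\end{cases}
\]
As $M<\mu<M+1$, the sum of these bounds over $j$ is $O(\<\tau\>^{\mu-k})$.
\end{proof}

Let $D=-i\nabla$ and $\psi_\omega(x)=\Gamma^A([x-(x\cdot\omega)\omega,x])$. We introduce the magnetic momenta and translations
\[
\Pi_\omega=\omega\cdot(D-A)=e^{i\psi_\omega}(\omega\cdot D)e^{-i\psi_\omega},\qquad [T(z)u](x)=e^{-i\Gamma^A([x,x+z])}u(x+z),
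\]
so that $T(t\omega)=e^{it\Pi_\omega}$. For $V\ge0$, let $\V$ be the Hilbert space of all $u\in L^2$ with
\[
\|u\|_\V^2:=\int_\SS\|\<\Pi_\omega\>^{m/2}u\|^2\,\de\omega+\|V^{1/2}u\|^2<\infty.
\]

\begin{lemma}\label{form}
Let $f$ be plane-wave elliptic and $V\ge0$. The form $\<v,Hu\>$ extends to a closed form $q$ on $\V$, whose self-adjoint operator $H_q$ extends $H$. For some $c_0$, the quantity $q(u,u)+c_0\|u\|^2$ is comparable to $\|u\|_\V^2$. The resolvent $G=(H_q+c_0)^{-1}$ satisfies
\[
\|Gu\|_\V\le C\|u\|,\qquad\|[G,\chi]\|\le C\eps\quad\text{if $\chi$ is real and }|\partial^\alpha\chi|\le c_\alpha\eps^{|\alpha|}\ \forall\alpha.
\]
The constants do not depend on $A$ and $V$.
\end{lemma}

\begin{proof}
The Weyl kernel of $g_\omega(x,\omega\cdot\xi)$ is a multiple of the Dirac measure in the variables of $x-y$ orthogonal to $\omega$. For $x-y\in\R\omega$ one has $\Gamma^A([x,y])=\psi_\omega(y)-\psi_\omega(x)$. So the magnetic quantization of this symbol is $e^{i\psi_\omega}P_\omega e^{-i\psi_\omega}$, where $P_\omega$ acts on each line of direction $\omega$ as an ordinary one-dimensional Weyl operator. Define
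\[
q(v,u)=\int_\SS\<e^{-i\psi_\omega}v,P_\omega e^{-i\psi_\omega}u\>\,\de\omega+\<V^{1/2}v,V^{1/2}u\>.
\]
For $u\in C_c^\infty$ and $v\in\V$ this equals $\<v,Hu\>$. Sobolev continuity and the G\aa rding inequality on each line give the comparison with $\|u\|_\V^2$. The one-dimensional calculus also shows that $\chi$ preserves $\V$ and that
\[
|q(\chi v,u)-q(v,\chi u)|\le C\eps\|v\|_\V\|u\|_\V.
\]
Apply this to $Gv$ and $Gu$.
\end{proof}

\section{Limit operators}\label{sec3}

\subsection{Asymptotic operators and models}

We assume \eqref{T} again. A sequence of data converges if the fields and potentials converge in $C^\infty$ and the symbols converge locally uniformly.

\begin{definition}
An \emph{asymptotic operator} $H'$ of $H$ is the operator whose data are the limit of those of $H_{z_k,1}$, for a sequence $|z_k|\to\infty$. A \emph{model} $\widehat H$ of $H$ is the operator whose data are the limit of those of $H_{z_k}$, for a sequence with $\ell(z_k)\to0$.
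\end{definition}

By \eqref{T}, \eqref{fz} and Ascoli's theorem, a sequence $|z_k|\to\infty$ with $\inf\ell(z_k)>0$ has a subsequence defining an asymptotic operator. The data of this operator are elliptic and satisfy \eqref{T}, with magnetic length $\lim\ell(z_k+\cdot)$.

Similarly, a sequence with $\ell(z_k)\to0$ has a subsequence defining a model. By \eqref{fz}, its symbol does not depend on $x$. If $f$ is classical, it is the principal symbol frozen at infinity. Along such a subsequence,
\[
\lambda_k:=\ell(z_k+\ell(z_k)\,\cdot)/\ell(z_k)\longrightarrow\lambda
\]
locally uniformly, where $\lambda>0$ is the magnetic length of the model, computed without the restriction $t\le1$. Note that $\lambda_k(x)\le1+|x|$.

\begin{lemma}\label{conv}
Let $H_k=H_{z_k,t_k}$, with $t_k=1$ or $t_k=\ell(z_k)$, have convergent data, and let $H_\infty$ be the operator with the limit data.
\begin{enumerate}[(a)]
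\item $\<x\>^{m/2}(H_k-H_\infty)\phi\to0$ in $L^2$ for all $\phi\in C_c^\infty$.
\item $\|\<x\>^{m/2}H_\infty\phi\|\le C_R\|\phi\|_{(m)}$ if $\supp\phi\subset\bl(0,R)$.
\item If $\phi_k\to\phi$ in $L^2$, with supports in a fixed ball, then $H_k\phi_k\to H_\infty\phi$ as distributions.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\delta<1$, integration by parts shows that the inner integral in \eqref{op} is $O(\<\eta\>^{-N})$ for all $N$, uniformly in $k$ and locally uniformly in $x$. Thus $H_k\phi\to H_\infty\phi$ pointwise and locally boundedly. By \eqref{ker}, $|H_k\phi|\le C\<x\>^{-n-m}$, and (a) follows by dominated convergence. The bound in (b) holds uniformly for $H_k$, by \eqref{loc1} and \eqref{ker}, and passes to the limit. Finally, (c) follows from (a) for the formal adjoints.
\end{proof}

\subsection{Localization}

\begin{lemma}\label{nest}
Let $\mathcal D$ be $C_c^\infty$ or $L^2$, let $P$ be a linear map from $\mathcal D$ to $L^2$ or to $L^2\oplus L^2$, and let $p$ be a positive continuous function, bounded if $\mathcal D=L^2$. Assume that
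\[
\|[P,\chi]u\|\le\nu(\eps)\big(\|Pu\|+\|pu\|\big)
\]
for all $\eps$-slow $\chi$, where $\nu(\eps)\to0$. Then there are radii $R_1,R_2,\dots$, depending only on $\nu$ and $\ell$, with the following property. If $u\ne0$, $k\ge2$ and $\|Pu\|\le2^{-k}\|pu\|$, there exist $z\in\supp u$ and non-zero $u_1,\dots,u_{k-1}\in\mathcal D$ such that
\[
\supp u_l\subset\bl(z,R_l\ell(z)),\qquad\|Pu_l\|\le2^{-l}\|pu_l\|.
\]
\end{lemma}

\begin{proof}
Choose $\eps_l$ with $\nu(\eps_l)\le2^{-l-2}$, and put $u_k=u$. Given $u_{l+1}$, take the $\chi_i$ of Lemma \ref{geo}(c) for $\eps_l$. Averaging the hypothesis for $\sum\pm\chi_i$ over the signs gives
\[
\Big(\sum_i\|[P,\chi_i]u_{l+1}\|^2\Big)^{1/2}\le2^{-l-1}\|pu_{l+1}\|.
\]
Hence $\sum_i\|P\chi_iu_{l+1}\|^2\le4^{-l}\sum_i\|p\chi_iu_{l+1}\|^2$, and some non-zero $u_l=\chi_iu_{l+1}$ satisfies the required inequality. The supports are nested, so we may take any $z\in\supp u_1$ and $R_l=C_{\eps_l}$.
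\end{proof}

\subsection{Maximal estimates}

\begin{definition}
The operator $H$ satisfies the \emph{Rockland condition} if for each model $\widehat H$ there is $c>0$ such that $\|\lambda^{m/2}\widehat H\phi\|\ge c\|\lambda^{-m/2}\phi\|$ for all $\phi\in C_c^\infty$.
\end{definition}

No uniformity in the model is required. If the field and the potential of $\widehat H$ are constant, then $\lambda=1$ and the condition says that $\widehat H$ is bounded below in norm on $L^2$. If $B$ and $V$ are bounded, there are no models.

\begin{theorem}\label{rock}
Under \eqref{T}, the following are equivalent:
\begin{enumerate}[(i)]
\item $H$ satisfies the Rockland condition;
\item $\|\ell^{-m/2}u\|\le C(\|\ell^{m/2}Hu\|+\|\ell^{m/2}u\|)$ for all $u\in C_c^\infty$;
\item $\|\ell^{-m}u\|\le C(\|Hu\|+\|u\|)$ for all $u\in C_c^\infty$;
\item the domain of $\overline H$ is $\W$.
\end{enumerate}
They imply that $\overline H=H_{\max}$. In particular, $H$ is then essentially self-adjoint if $f$ and $V$ are real.
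\end{theorem}

\begin{proof}
By \eqref{ell2} and \eqref{Wloc}, statements (ii) and (iii) are respectively equivalent to
\begin{equation}\label{E}
\|u\|_\W\le C(\|H_wu\|+\|u\|)\qquad\text{and}\qquad\|u\|_\W\le C(\|Hu\|+\|u\|).
\end{equation}
As $H:\W\to L^2$ is bounded, (iii)$\Leftrightarrow$(iv) follows from the closed graph theorem.

(ii)$\Leftrightarrow$(iii). Take $\eps$ small. By Proposition \ref{com}(c), the first inequality in \eqref{E} remains true with $H_w$ replaced by $gHg^{-1}$, where $g=wL_\eps^{-m/2}$ is comparable to $1$. Applying it to $gu$ gives (iii). By Proposition \ref{com}(b), the second inequality remains true with $H$ replaced by $gHg^{-1}$, where now $g=L_\eps^{m/2}$ is comparable to $\ell^{m/2}$. Applying it to $gu$ gives (ii).

(ii)$\Rightarrow$(i). For $u=U_{z_k}^{-1}\phi$, (ii) reads
\[
\|\lambda_k^{-m/2}\phi\|\le C\big(\|\lambda_k^{m/2}H_{z_k}\phi\|+\ell(z_k)^m\|\lambda_k^{m/2}\phi\|\big).
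\]
Pass to the limit by Lemma \ref{conv}(a).

(i)$\Rightarrow$(ii). If (ii) fails, then for each $k$ there is $u^k\ne0$ in $C_c^\infty$ with
\[
\|H_wu^k\|+k\|u^k\|\le2^{-k}\|\ell^{-m}u^k\|.
\]
Apply Lemma \ref{nest} with $Pu=(H_wu,ku)$ and $p=\ell^{-m}$. Its hypothesis holds uniformly in $k$, by Proposition \ref{com}(a) and \eqref{ell2}. We obtain points $z_k$ and functions $u^k_l$, $l<k$. From $k\|u_1^k\|\le\|\ell^{-m}u_1^k\|\le C\ell(z_k)^{-m}\|u_1^k\|$ we get $\ell(z_k)\to0$. So a subsequence defines a model $\widehat H$.

Let $\phi_l^k$ be the function $U_{z_k}(u_l^k/w)$, normalized in $L^2$. It is supported in $\bl(0,R_l)$. For fixed $l$ it is bounded in $W^m$, by \eqref{ell2} and \eqref{Wloc}. Moreover,
\[
\|\lambda_k^{m/2}H_{z_k}\phi_l^k\|\le C2^{-l}\|\lambda_k^{-m/2}\phi_l^k\|,
\]
with $C$ independent of $k$ and $l$. By Rellich's theorem, a subsequence of $(\phi^k_l)_k$ converges in $L^2$ to a unit vector $\phi_l\in W^m$. Lemma \ref{conv}(c) and lower semicontinuity give
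\[
\|\lambda^{m/2}\widehat H\phi_l\|\le C2^{-l}\|\lambda^{-m/2}\phi_l\|.
\]
By Lemma \ref{conv}(b) we may mollify $\phi_l$. Since $l$ is arbitrary, (i) fails.

Finally, assume (iii), and let $u,Hu\in L^2$. Fix a small $\eps$ and put $g=L_\eps^m(L_\eps+\tau)^{-m}$. By Proposition \ref{com}(b),
\[
\|v\|_\W\le C\big(\|gHg^{-1}v\|+\|v\|\big),\qquad v\in C_c^\infty,
\]
with $C$ independent of $\tau$. Proposition \ref{ell} with $s=m$ shows that $gu\in\W$. Take $v_i\in C_c^\infty$ converging to $gu$ in $\W$. Since $g$ is comparable to $\ell^m$ for fixed $\tau$, we have $g^{-1}v_i\to u$ in $L^2$. The sequence $gHg^{-1}v_i$ converges in $L^2$, and its limit is therefore $gHu$. It follows that $\|\ell^{-m}gu\|\le C(\|Hu\|+\|u\|)$. Letting $\tau\to0$ gives $\ell^{-m}u\in L^2$, and then $u\in\W$ by Proposition \ref{ell} with $s=0$.
\end{proof}

\begin{corollary}\label{auto}
If $(B,V)$ is tempered, $V\ge0$ and $f$ is plane-wave elliptic, then $H$ satisfies the Rockland condition.
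\end{corollary}

\begin{proof}
In the Appendix we prove that $\|\ell^{-m/2}u\|\le C\|u\|_\V$ for $u\in C_c^\infty$. By Lemma \ref{form},
\[
\|\ell^{-m/2}u\|^2\le C\<u,(H+c_0)u\>\le C\|\ell^{-m/2}u\|\,\|\ell^{m/2}(H+c_0)u\|,
\]
which gives (ii).
\end{proof}

\section{Spectral analysis}

\subsection{Preliminaries}

For a closed densely defined operator $P$, the set $\ess(P)$ consists of the $\zeta\in\C$ for which $P-\zeta$ is not Fredholm. A \emph{singular sequence} for $P$ is a weakly null sequence of unit vectors $u_k$ with $Pu_k\to0$. We use two standard facts \cite[Ch.~IX]{EE}. First, $\zeta\in\ess(P)$ if and only if $P-\zeta$ or $P^*-\bar\zeta$ has a singular sequence. Second, $\zeta\in\sigma(P)$ if and only if one of these two operators is not bounded below in norm.

\subsection{The essential spectrum for tempered fields}

\begin{theorem}\label{main1}
Let $m>0$, $0\le\delta<\rho\le1$, and let $f\in S^m_{\rho,\delta}$ be elliptic. Assume \eqref{T}, and that $H$ and $H^\dagger$ satisfy the Rockland condition. Then
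\begin{equation}\label{HVZ}
\ess(\overline H)=\bigcup_{H'}\sigma(\overline{H'}),
\end{equation}
where $H'$ runs over the asymptotic operators of $H$.
\end{theorem}

\begin{proof}
By Lemma \ref{conv}(a), estimate (iii) of Theorem \ref{rock} passes from $H$ and $H^\dagger$ to $H'$ and $H'^\dagger$. By that theorem, the adjoints of $\overline H$ and $\overline{H'}$ are the closures of $H^\dagger$ and $H'^\dagger$. It therefore suffices to prove the following claim and to apply it to both $H$ and $H^\dagger$: the operator $H-\zeta$ has a singular sequence in $C_c^\infty$ if and only if some $H'-\zeta$ is not bounded below on $C_c^\infty$.

Suppose that $\|(H'-\zeta)\phi\|<\eps$ for a unit vector $\phi\in C_c^\infty$. The vectors $u_k=U_{z_k,1}^{-1}\phi$ tend weakly to $0$, and $\|(H-\zeta)u_k\|<\eps$ for large $k$ by Lemma \ref{conv}(a). A diagonal choice gives a singular sequence.

Conversely, a singular sequence is bounded in $\W$ by \eqref{E}, so it tends to $0$ in $L^2_{\rm loc}$ by Rellich's theorem. Multiply it by $1-\theta_{1/\eps}$ and use Proposition \ref{com}(a). This yields non-zero $u^k\in C_c^\infty$, supported in $\{|x|\ge k\}$, with $\|(H-\zeta)u^k\|\le2^{-k}\|u^k\|$.

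Lemma \ref{nest} applies with $P=H-\zeta$ and $p=1$, by Proposition \ref{com}(a) and \eqref{E}. It gives points $|z_k|\ge k$ and functions $u^k_l$, which satisfy $\|u_l^k\|_\W\le C\|u_l^k\|$ by \eqref{E}. For $l=1$, this and \eqref{Wloc} show that $\inf\ell(z_k)>0$. So a subsequence defines an asymptotic operator $H'$.

For fixed $l$, the normalized functions $U_{z_k,1}u_l^k$ are supported in $\bl(0,R_l)$ and bounded in $W^m$. A subsequence converges in $L^2$ to a unit vector $\phi_l\in W^m$, and $\|(H'-\zeta)\phi_l\|\le2^{-l}$ by Lemma \ref{conv}(c). Mollifying $\phi_l$ with the help of Lemma \ref{conv}(b), we see that $H'-\zeta$ is not bounded below.
\end{proof}

\begin{corollary}
Let $(B,V)$ be tempered, $V\ge0$, and let $f$ be plane-wave elliptic. Then $H$ is essentially self-adjoint, $\overline H$ has domain $\W$, and \eqref{HVZ} holds. The resolvent is compact if and only if $\ell(x)\to0$ as $|x|\to\infty$.
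\end{corollary}

\begin{proof}
Combine Corollary \ref{auto} with Theorems \ref{rock} and \ref{main1}. Asymptotic operators exist exactly when $\ell\not\to0$. Their closures are self-adjoint, so their spectra are non-empty.
\end{proof}

We now return to the setting of \cite{LMR}. Let $\A$ be a unital translation invariant $C^*$-algebra of bounded uniformly continuous functions that contains $C_0(\X)$. Let $S_\A\supset\X$ be its spectrum, and $F_\A=S_\A\setminus\X$. For $\kappa\in S_\A$ and $\varphi\in\A$ put $\varphi_\kappa(x)=\kappa(\varphi(\cdot+x))$. A quasi-orbit is the closure of an orbit of $\X$ in $S_\A$.

\begin{corollary}
Let $V=0$, and let $f\in S^m_{\rho,\delta}$ be elliptic, not necessarily real, with $m>0$ and $0\le\delta<\rho\le1$. Assume that all $\partial^aB_{jk}$ and all $\partial_x^a\partial_\xi^\alpha f(\cdot,\xi)$ belong to $\A$. Let $\mathbf Q$ be a family of quasi-orbits with union $F_\A$. For $\Q\in\mathbf Q$ let $H_\Q$ be the operator with data $(B_\kappa,f_\kappa)$, where $\kappa$ has dense orbit in $\Q$. Then
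\[
\ess(\overline H)=\bigcup_{\Q\in\mathbf Q}\sigma(\overline{H_\Q}).
\]
\end{corollary}

\begin{proof}
There are no models, so Theorem \ref{main1} applies. The map $\kappa\mapsto(B_\kappa,f_\kappa)$ is continuous for pointwise convergence and has bounded range in $C^\infty$. It is thus continuous into this metrizable space. Hence the asymptotic data are exactly the $(B_\kappa,f_\kappa)$ with $\kappa\in F_\A$. If $\kappa\in\Q$, these data are the limit of a sequence of translates of those of $H_\Q$. By Lemma \ref{conv}(a), lower bounds for $H_\Q-\zeta$ and its formal adjoint pass to the limit. So the spectrum attached to $\kappa$ is contained in $\sigma(\overline{H_\Q})$.
\end{proof}

\subsection{The essential spectrum for arbitrary fields}

We now drop \eqref{T}. Let $f$ be plane-wave elliptic, $V\ge0$, and $G=(H_q+c_0)^{-1}$ as in Lemma \ref{form}. For $z\in\X$ and a measurable function $\gamma$ of modulus $1$, set
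\[
G_{z,\gamma}=\bar\gamma\,\tau_zG\tau_z^{-1}\gamma,\qquad\tau_zu=u(\cdot+z).
\]
If $|z_k|\to\infty$ and $G_{z_k,\gamma_k}\to G'$ strongly, then $G'^{-1}-c_0$ is a self-adjoint operator in the closure of the range of $G'$. We call it a \emph{generalized asymptotic operator}. Its spectrum is empty if $G'=0$. We write $1_R$ for the indicator function of $\bl(0,R)$.

\begin{theorem}\label{main2}
Let $f$ be plane-wave elliptic of order $m>0$, and let $A$ and $V\ge0$ be arbitrary smooth potentials.
\begin{enumerate}[(a)]
\item Every sequence $(z_k)$ has a subsequence for which, with suitable $\gamma_k$, the operators $G_{z_k,\gamma_k}1_R$ converge in norm for all $R$.
\item $\ess(H_q)$ is the union of the spectra of the generalized asymptotic operators.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Two compactness properties.} Put $s=\min(1,m/2)$. The spectral theorem gives $\|T(t\omega)u-u\|\le2|t|^s\|\<\Pi_\omega\>^{m/2}u\|$. Hence
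\begin{equation}\label{avg}
r^{-n}\int_{|z|\le r}\|T(z)u-u\|\,\de z\le Cr^s\|u\|_\V,
\end{equation}
with $C$ independent of $A$ and $V$.

The mean of $T(z)$ over $|z|\le r$ has a kernel bounded by $Cr^{-n}1_{\{|x-y|\le r\}}$. So $1_RG$ lies within $Cr^s$ of an operator of Hilbert--Schmidt norm at most $C_{R,r}$. Thus $1_RG$ is compact, and the eigenvalues of $1_RG1_R$ tend to $0$ at a rate independent of $A$ and $V$.

Next, $(u\bar v)(\cdot+z)=T(z)u\cdot\overline{T(z)v}$. By \eqref{avg}, $u\bar v$ is within $Cr^s\|u\|_\V\|v\|_\V$, in $L^1$, of its mean over balls of radius $r$. Consequently the products $u\bar v$ with $\|u\|_\V,\|v\|_\V\le C$, taken for all $A$ and $V$ together, form a precompact subset of $L^1_{\rm loc}$.

\emph{Proof of (a).} Let $G_k=G_{z_k,1}$, the resolvent for the translated data. For $R\in\mathbb N$, let $e_k^{R,i}$ be orthonormal eigenfunctions of $1_RG_k1_R$, with decreasing eigenvalues $\sigma_k^{R,i}$. Enumerate the pairs $(R,i)$ by $a\in\mathbb N$, and put $u_k^a=G_ke_k^a$. Along a subsequence, all $\sigma_k^a$ converge, and $u_k^b\overline{u_k^a}\to p^{ba}$ in $L^1_{\rm loc}$ and almost everywhere, for all $a,b$.

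Let $E_a$ be the set where $a$ is the first index with $p^{aa}>0$. Put $\gamma_k=u_k^a/|u_k^a|$ on $E_a\cap\{u^a_k\ne0\}$, and $\gamma_k=1$ elsewhere. Then $\bar\gamma_ku_k^b$ tends almost everywhere to $p^{ba}/\sqrt{p^{aa}}$ on $E_a$, and to $0$ outside $\bigcup_aE_a$. Since $|u_k^b|^2$ converges in $L^1_{\rm loc}$, this convergence also holds in $L^2_{\rm loc}$.

Now $1_Ru_k^{R,i}=\sigma_k^{R,i}e_k^{R,i}$. Hence $\bar\gamma_ke_k^{R,i}$ converges in $L^2$ whenever $\lim_k\sigma_k^{R,i}>0$. By the uniform decay of the eigenvalues, $1_RG_{z_k,\gamma_k}1_R$ converges in norm. Finally, for $R\ge2r$, Lemma \ref{form} gives
\[
\|(1-1_R)G_k1_r\|\le\|[G_k,\theta_{R/2}]\|\le C/R.
\]
So $G_{z_k,\gamma_k}1_r$ converges in norm for every $r$.

\emph{Proof of (b).} We must show that a number $\mu\ne0$ lies in $\ess(G)$ if and only if it lies in $\sigma(G')$ for some limit $G'$. If $v$ is an approximate eigenvector of $G'$, the vectors $\tau_{z_k}^{-1}\gamma_kv$ tend weakly to $0$ and are approximate eigenvectors of $G$. This gives one implication.

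Let $\mu\in\ess(G)$. A singular sequence for $G-\mu$ tends to $0$ in $L^2_{\rm loc}$, because $1_RG$ is compact. So there are non-zero $u^k$, supported in $\{|x|\ge k\}$, with $\|(G-\mu)u^k\|\le2^{-k}\|u^k\|$. Apply Lemma \ref{nest} with $P=G-\mu$, $p=1$ and the constant length $\ell=1$; its hypothesis holds by Lemma \ref{form}. We get points $|z_k|\ge k$ and functions $u_l^k$. Let $\gamma_k$ and $G'$ be given by (a). The function $v=\bar\gamma_k\tau_{z_k}u_l^k$ is supported in $\bl(0,R_l)$. For fixed $l$ and large $k$, norm convergence yields $\|(G'-\mu)v\|\le2^{1-l}\|v\|$. Hence $\mu\in\sigma(G')$.
\end{proof}

\begin{remark}
Smoothness of $A$ and $V$ was used only to identify $q$ with $\<v,Hu\>$. For $A$ continuous and $0\le V\in L^1_{\rm loc}$, the formula for $q$ in Lemma \ref{form} defines a self-adjoint operator in the closure of $\V$. This closure is all of $L^2$ if $m\le2$. Theorem \ref{main2} holds for this operator, with the same proof.
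\end{remark}

\subsection{Counterexamples}

\begin{example}[Ellipticity does not replace the Rockland condition]
Let $n=2$, $V=0$ and $h_t(\xi)=\xi_1^2\xi_2^2+t|\xi|^4$, $t>0$. For the constant field $1$, the operator $\Op^A(h_t)$ is metaplectically equivalent to $P_t\otimes1$, where
\[
P_t=\tfrac14(xD+Dx)^2-\tfrac14+t\big[(D^2+x^2)^2+1\big]\quad\text{in }L^2(\R).
\]
The lowest eigenvalue of $P_t$ is concave in $t$ and positive for large $t$. It is negative for small $t$, because $0\in\sigma(xD+Dx)$. It therefore vanishes at some $t_*>0$. As $P_{t_*}$ is globally elliptic, $\Op^A(h_{t_*})$ annihilates a non-zero Schwartz function $\Psi$.

Now let $f=h_{t_*}$ and $B=b(|x|)\,dx_1\wedge dx_2$. Here $b$ is smooth and non-decreasing, its derivatives are bounded, $b=1$ on $[0,3]$, and $b=k$ on $[2k,2k+1]$ for $k\ge1$. This field is tempered by Example \ref{HMclass}, and $\ell\to0$. So the right side of \eqref{HVZ} is empty. For $|z_k|=2k+\frac12$, however, the differential operator $H_{z_k,k^{-1/2}}$ coincides with the constant field operator on $\bl(0,\sqrt k/2)$. The functions
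\[
u_k=U_{z_k,k^{-1/2}}^{-1}\big(\theta_{\sqrt k/4}\Psi\big)
\]
satisfy $\|Hu_k\|=O(k^{-\infty})$, $\|u_k\|\to\|\Psi\|$ and $u_k\rightharpoonup0$. So $0$ belongs to the essential spectrum of every closed extension of $H$.
\end{example}

\begin{example}[Formula \eqref{HVZ} fails for general fields]
Let $n=2$ and $H=(D-A)^2$, with $A=\nabla^\perp\psi$ and $\psi=\cos(|x|^2)/(2\<x\>)$. Then $B=-2|x|\cos|x|^2+O(1)$, so there are no asymptotic operators. The translates of $B$ tend to $0$ as distributions, which would suggest the answer $[0,\infty)$.

But $|A|^2=\frac12+\operatorname{div}F+o(1)$ at infinity, with $F=-x\sin(2|x|^2)/(8\<x\>^2)$, and both $F$ and $\psi$ tend to $0$. Integrating by parts, we get for $u\in C_c^\infty$ supported in $\{|x|\ge R\}$
\[
\|(D-A)u\|^2=\|\nabla u\|^2+\tfrac12\|u\|^2+o(1)\|u\|_{(1)}^2\qquad(R\to\infty).
\]
By Persson's formula \cite[Sec.~6]{KMS}, $\inf\ess(\overline H)$ is the limit as $R\to\infty$ of the infimum of the Rayleigh quotient over such $u$. It thus equals $\frac12$. So some enlargement of the class of asymptotic operators, as in Theorem \ref{main2}, is unavoidable.
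\end{example}

\begin{example}[The case $\rho=0$]\label{ex0}
Let $n=1$, $A=0$ and $V=0$. Choose an elliptic symbol $p(\xi)\ge1$ in $S^m_{1,0}$ that equals a constant $p_k$ on $\{|\xi-4^k|\le4^k/2\}$ for each $k\ge1$. Put
\[
f(x,\xi)=p(\xi)\Big(1+8\sum_{k\ge1}e^{-3x^2-3(\xi-4^k)^2}\Big).
\]
This is a real elliptic element of $S^m_{0,0}$ with coefficients in $\C+C_0(\R)$. Its only asymptotic operator is $p(D)\ge1$.

A Gaussian integration shows that $\Op^0(e^{-3x^2-3\xi^2})\psi=-\psi/8$ for $\psi=xe^{-x^2/2}$. Hence $\Op^0(g)\psi=0$ for $g=1+8e^{-3x^2-3\xi^2}$. The symbol $f(x,\xi+4^k)-p_kg$ tends to $0$ in $S^{m+1}_{0,0}$. Indeed, its derivatives are exponentially small for $|\xi|\le4^k/2$, and they are $O(\<\xi\>^m)$ elsewhere. Therefore $\Op^0(f)(e^{i4^kx}\psi)\to0$, and $0$ belongs to the essential spectrum of every closed extension. The value $\rho=0$ must thus be excluded from \cite[Thm.~4.2]{LMR}.
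\end{example}

\section*{Appendix: An uncertainty inequality}

Let $(B,V)$ be tempered and $V\ge0$. We prove that $\|\ell^{-m/2}u\|\le C\|u\|_\V$ for $u\in C_c^\infty$. Fix an orthonormal frame $\omega_1,\dots,\omega_n$, and put $\Delta_j(t)=T(t\omega_j)-1$. No constant below depends on the frame.

\emph{First differences.} We claim that there is $K$ such that, for all $z$ and with $r=\ell(z)$,
\begin{equation}\tag{A.1}\label{A1}
\int_{\bl(z,r)}|u|^2\le\frac Cr\sum_j\int_{|t|\le Kr}\de t\int_{\bl(z,Kr)}|\Delta_j(t)u|^2+Cr^m\int_{\bl(z,Kr)}(1+V)|u|^2 .
\end{equation}
This is trivial if $r=1$. Otherwise we rescale by $U_z$. Then $\max(|B_z|,V_z)=1$ at some $y_0\in\bl(0,1)$. By temperedness there is a small $c>0$, independent of $z$, such that one of two things happens on $\bl(y_0,4c)$. Either $V_z\ge\frac12$, or some component $B_z(\omega_i,\omega_j)$ has constant sign and modulus in $[\frac1{2n},2]$.

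In the second case, let $x\in\bl(y_0,c)$ and $s,t\in[c,2c]$. The flux $\Phi$ through the rectangle with corner $x$ and sides $s\omega_i,t\omega_j$ satisfies $c^2/(2n)\le|\Phi|\le1$. At the point $x$, the functions $T(s\omega_i)T(t\omega_j)u$ and $T(t\omega_j)T(s\omega_i)u$ differ by the factor $e^{\pm i\Phi}$. Hence
\[
|1-e^{i\Phi}|\,|u(x)|\le|\Delta_i(s)u(x)|+|\Delta_j(t)u(x+s\omega_i)|+|\Delta_j(t)u(x)|+|\Delta_i(s)u(x+t\omega_j)|.
\]
Square and integrate in $x,s,t$. In both cases, $\int_{\bl(y_0,c)}|u|^2$ is bounded by the right side of \eqref{A1}. Finally,
\[
|u(x)|\le\Big|u\Big(x+\sum_jt_j\omega_j\Big)\Big|+\sum_j\Big|[\Delta_j(t_j)u]\Big(x+\sum_{i<j}t_i\omega_i\Big)\Big|.
\]
Square, and integrate over $x\in\bl(0,1)$ and over the $(t_j)$ with $x+\sum t_j\omega_j\in\bl(y_0,c)$. This gives \eqref{A1}.

\emph{Higher differences.} Fix an integer $N>m/2$ and $\beta_0\in C_c^\infty((0,1))$ with integral $1$. For $s>0$ put
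\[
v_j=\int\big(-\Delta_j(s\tau)\big)^Nu\;\beta_0(\tau)\,\de\tau.
\]
By the binomial formula, $u-v_j=\int T(s\tau\omega_j)u\,\beta(\tau)\,\de\tau$ for a fixed $\beta\in C_c^\infty((0,N))$. Therefore, for $|t|\le s$,
\begin{equation}\tag{A.2}\label{A2}
|\Delta_j(t)u(x)|\le C\frac{|t|}s\int_{-1}^{N+1}|u(x+s\tau\omega_j)|\,\de\tau+|v_j(x)|+|v_j(x+t\omega_j)|.
\end{equation}
Moreover, $|v_j|^2\le Cs^mJ_j$, where
\[
J_j=\int_0^\infty|\Delta_j(t)^Nu|^2\,t^{-1-m}\,\de t.
\]
By the spectral theorem, $\int_\X J_j=C\big\||\Pi_{\omega_j}|^{m/2}u\big\|^2$.

Let $L=L_\eps$, $x_0\in\X$ and $s=c_1L(x_0)$. Here $c_1$ is independent of $\eps$ and so small that $\frac12\le L/L(x_0)\le2$ on $\bl^*:=\bl(x_0,(N+3)s)$. The balls $\bl_i$ of Section \ref{sec2} that meet $\bl(x_0,s)$ have $\ell_i\le C\eps s$. For small $\eps$, their dilates $\bl(z_i,2K\ell_i)$ lie in $\bl(x_0,2s)$, and they have bounded overlap. Sum \eqref{A1} over these balls and insert \eqref{A2}:
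\[
\int_{\bl(x_0,s)}|u|^2\le C\eps^2\int_{\bl^*}|u|^2+Cs^m\int_{\bl^*}\Big(\sum_jJ_j+(1+V)|u|^2\Big),
\]
with $C$ independent of $\eps$. Multiply by $s^{-m-n}$ and integrate in $x_0$. This yields
\[
\|L^{-m/2}u\|^2\le C\eps^2\|L^{-m/2}u\|^2+C\sum_j\big\||\Pi_{\omega_j}|^{m/2}u\big\|^2+C\|(1+V)^{1/2}u\|^2.
\]
Fix $\eps$ so small that the first term on the right is absorbed. Averaging over all frames and using $L\le C_\eps\ell$ finishes the proof.

\end{document}
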